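\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\NR}{\mathcal{NR}}
\newcommand{\NRC}{\mathcal{NRC}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Complete group topologies with a prescribed radical]{Complete group topologies with a prescribed von Neumann radical: An elementary solution to Comfort's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 22A05, 43A40; Secondary 54H11}

\keywords{Minimally almost periodic group, complete group topology, character, von Neumann radical}

\begin{abstract}
Every subgroup of an unbounded Abelian group $G$ is the von Neumann radical of a complete Hausdorff group topology on $G$. If $G$ is infinite and bounded, the same holds for a subgroup $H$ exactly when $\Z(\exp H)^{(\omega)}$ embeds in $G$. For countable subgroups these are theorems of Gabriyelyan. Without completeness they are due to him and to Dikranjan and Shakhmatov. We derive them, for subgroups of any cardinality, from one short construction based on the pigeonhole principle.
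\end{abstract}

\maketitle

\section{Introduction}

{\bf I. Questions and History.} All groups in this note are Abelian. A \emph{character} of a group $G$ is a homomorphism, not necessarily continuous, from $G$ to $\T=\mathbb{R}/\Z$. The \emph{von Neumann radical} $\mathbf{n}(G)$ of a topological group $G$ consists of the elements on which all continuous characters vanish, and $G$ is \emph{minimally almost periodic} (MinAP) when $\mathbf{n}(G)=G$. A group $G$ is \emph{bounded} if $mG=0$ for some $m\ge 1$; the least such $m$ is $\exp G$. As in \cite{Ga}, $\NR(G)$ stands for the family of radicals of non-discrete Hausdorff group topologies on an infinite group $G$, and $\NRC(G)$ for the subfamily coming from complete topologies.

The group $\Z$ carries a MinAP Hausdorff group topology (see \cite{AHK}), whereas Remus observed that some infinite bounded groups carry none (see \cite{Com}). This led to two questions.
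\begin{itemize}
\item[] {\bf Question 1.} (Comfort \cite[Problem 521]{Com}) {\it Can every unbounded group, or at least every countable one, be given a MinAP Hausdorff group topology?}
\item[] {\bf Question 2.} (Gabriyelyan, see \cite{Ga}) {\it Which subgroups of $G$ lie in $\NR(G)$, and which in $\NRC(G)$?}
\end{itemize}
Gabriyelyan settled the countable and the bounded cases (see also \cite{GaB,GaC}).
\begin{itemize}
\item[] {\bf Theorem A.} \cite[Theorems 1.2--1.4]{Ga} {\it If $G$ is unbounded, then $\NRC(G)$ contains all countable subgroups of $G$, and $\NR(G)$ contains all bounded ones. If $G$ is infinite and bounded, then a nonzero subgroup $H$ lies in $\NR(G)$ exactly when $\Z(\exp H)^{(\omega)}$ embeds in $G$; a countable such $H$ lies in $\NRC(G)$.}
\end{itemize}
For bounded $H$, the proof in \cite{Ga} goes through a long analysis of the position of $H$ in $G$ and relies on the finitely generated case \cite{GaF}. For unbounded $H$, it combines a dense embedding into $\T^\omega$ with the Dikranjan--Kunen theorem on characterized subgroups \cite{DK}. Completeness comes from the theory of $T$-sequences of Protasov and Zelenyuk \cite{ZP1,ZP2}.

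Dikranjan and Shakhmatov later answered Question 1 for all cardinalities and deduced the following.
\begin{itemize}
\item[] {\bf Theorem B.} \cite[Sections 3 and 4]{DS} {\it A subgroup $H$ of $G$ is the radical of a Hausdorff group topology on $G$ if and only if $mH=0$ for every $m\ge1$ such that $mG$ is finite.}
\end{itemize}
Their method is dense embedding into Hartman--Mycielski groups, and it also gives shorter constructions of MinAP topologies on countable groups and on bounded groups. For countable groups, MinAP topologies can further be obtained from the theorem of Melleray and Tsankov on generic invariant metrics \cite[Theorem 6.4]{MT}. Neither route gives Theorem A, because a proper dense subgroup of a Hausdorff group is never complete, and neither is a countable non-discrete metrizable group. Moreover, for bounded $H$ the proof of Theorem B quotes Theorem A.

{\bf II. Main results.} We give a direct proof of the next two theorems, which contain Theorems A and B.

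\begin{theorem} \label{tb}
For a subgroup $H$ of an infinite bounded group $G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $H\in\NRC(G)$;
\item[(ii)] $H\in\NR(G)$;
\item[(iii)] $\Z(\exp H)^{(\omega)}$ embeds in $G$.
\end{enumerate}
\end{theorem}

For $H=0$, condition (iii) holds trivially.

\begin{theorem} \label{tu}
If $G$ is unbounded, then every subgroup of $G$ lies in $\NRC(G)$.
\end{theorem}

Thus $\NR(G)=\NRC(G)$ for every infinite $G$. To our knowledge, the completeness assertion for uncountable $H$ is new.

The \emph{leading Ulm--Kaplansky invariant} of a bounded group $G$ at a prime $p\mid\exp G$ is the number of cyclic summands of maximal order in the $p$-component of $G$. These invariants are all infinite exactly when $\Z(\exp G)^{(\omega)}$ embeds in $G$. So the case $H=G$ reads as follows.

\begin{cor}
Every unbounded group has a complete Hausdorff MinAP group topology. So does every infinite bounded group whose leading Ulm--Kaplansky invariants are all infinite. The remaining infinite groups have no Hausdorff MinAP group topology.
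\end{cor}

Apart from generalities on group topologies, the proofs use two textbook facts \cite{Fuc}. First, characters extend from subgroups, and hence separate points. Second, a bounded group is a direct sum of cyclic groups (Pr\"ufer--Baer).

\section{The scheme of the proofs} \label{s2}

Let $\N=\{1,2,\dots\}$. A \emph{block} in $G$ is a finite set $B=-B$ with $0\in B$ and $B\ne\{0\}$. We write $(n)B$ for the set of sums of $n$ elements of $B$. For $x\in\langle B\rangle$, let $|x|_B$ be the least number of elements of $B$ with sum $x$; in particular $|0|_B=0$. The distance from $t\in\T$ to zero is denoted by $\|t\|$, and for a character $\chi$ we put
\[
\|\chi\|_B=\max_{b\in B}\|\chi(b)\|.
\]
A family of sets $A_\alpha\subseteq G$ is \emph{independent} if a finite sum $\sum a_\alpha$, with distinct indices and $a_\alpha\in A_\alpha$, vanishes only when all its terms do.

{\bf 1. Reduction to subgroups.} As in \cite{Ga}, we use two standard remarks.
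\begin{itemize}
\item[(R1)] {\it If $Y$ is a subgroup of $G$, then $\NRC(Y)\subseteq\NRC(G)$.}
\item[(R2)] {\it If $H_i\in\NRC(G_i)$ for $i=1,2$, then $H_1\oplus H_2\in\NRC(G_1\oplus G_2)$.}
\end{itemize}
For (R1), declare $Y$ open in $G$. A Cauchy net eventually stays in one coset of $Y$, so $G$ is complete. The characters of the discrete group $G/Y$ show that $\mathbf{n}(G)\subseteq Y$. Every continuous character of $Y$ extends to $G$, and the extension is continuous since $Y$ is open. Hence $\mathbf{n}(G)=\mathbf{n}(Y)$. For (R2), take the product topology.

{\bf 2. A topology defined by blocks.} To each $h\in H$ we shall attach a sequence of blocks, and we shall make it tend to zero. The next proposition does this, and takes the place of the theory of $T$-sequences. Its completeness argument is modelled on the familiar one for locally convex direct sums.

\begin{pro} \label{ptop}
Let $H$ be a subgroup of $G$, let $I=H\times\N$, and let $B_{h,n}$, $(h,n)\in I$, be blocks in $G$ such that the family of sets $(n)B_{h,n}$ is independent. Then $G$ has a complete non-discrete Hausdorff group topology in which a character $\chi$ is continuous if and only if
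\begin{equation} \label{econt}
\lim_{n\to\infty}\|\chi\|_{B_{h,n}}=0\quad\text{for every } h\in H.
\end{equation}
\end{pro}

\begin{proof}
Put $w_0(h,n)=3/n$. A \emph{weight} is a function $w:I\to\mathbb{R}$ such that $w\ge w_0$ and $\lim_n w(h,n)=0$ for every $h$. Let $S=\bigoplus_{\alpha\in I}\langle B_\alpha\rangle$ be the external direct sum, and let $\sigma:S\to G$ be the summation map. For a weight $w$ and $x\in S$ set
\[
p_w(x)=\sum_{\alpha\in I}w(\alpha)\,|x_\alpha|_{B_\alpha},\qquad U_w=\{\sigma(x):\ x\in S,\ p_w(x)\le1\}.
\]
The sets $U_w$ are symmetric, $U_{2w}+U_{2w}\subseteq U_w$, and $U_{w+w'}\subseteq U_w\cap U_{w'}$. So they form a base at zero of a group topology. For given $w$ and $h$ we have $B_{h,n}\subseteq U_w$ for all large $n$. Hence the topology is not discrete, and every continuous character satisfies (\ref{econt}). Conversely, if $\chi$ satisfies (\ref{econt}) and $\varepsilon>0$, then $w(\alpha)=w_0(\alpha)+\|\chi\|_{B_\alpha}/\varepsilon$ is a weight, and $\|\chi(g)\|\le\varepsilon$ for all $g\in U_w$. So $\chi$ is continuous.

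Let $V=\{x\in S: p_{w_0}(x)\le1\}$. The $(h,n)$-th coordinate of an element of $V$ has length at most $n/3$. For $x,y,u\in V$, that coordinate of $x-y-u$ therefore lies in $(n)B_{h,n}$. By independence, $\sigma(x)-\sigma(y)=\sigma(u)$ implies $x-y=u$. Since every weight is at least $w_0$, we conclude that
\begin{equation} \label{elift}
x,y\in V \ \text{ and }\ \sigma(x)-\sigma(y)\in U_w \quad\Longrightarrow\quad p_w(x-y)\le1 .
\end{equation}
For $\alpha\in I$, let $w^\alpha$ be the weight obtained by adding $1$ to $w_0$ at the point $\alpha$. Then $p_{w^\alpha}(x)\le1$ forces $x_\alpha=0$. If $x\in V$ and $\sigma(x)$ lies in every $U_w$, then (\ref{elift}) with $y=0$ gives $x=0$. Thus the topology is Hausdorff.

Now take a Cauchy net. After passing to a tail and translating, we may write it as $(\sigma(x^i))$ with $x^i\in V$. By (\ref{elift}), for each weight $w$ there is $i_w$ such that $p_w(x^i-x^j)\le1$ for $i,j\ge i_w$. The choice $w=w^\alpha$ shows that $x^i_\alpha$ is eventually equal to some $a_\alpha$. Letting $j$ grow in each finite partial sum, we obtain
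\begin{equation} \label{elim}
\sum_{\alpha\in I}w(\alpha)\,|x^i_\alpha-a_\alpha|_{B_\alpha}\le1\qquad\text{for every weight $w$ and all } i\ge i_w.
\end{equation}
Suppose that $a_\alpha\ne0$ for infinitely many distinct indices $\alpha_1,\alpha_2,\dots$. Adding $1/k$ to $w_0$ at $\alpha_k$, for every $k$, produces a weight. For this weight the sum in (\ref{elim}) diverges, because $x^i$ has finite support. This contradiction shows that $a=(a_\alpha)\in S$, and then (\ref{elim}) gives $\sigma(x^i)\to\sigma(a)$.
\end{proof}

{\bf 3. Putting an element into the radical.} All our blocks will have the form
\[
B(h;z_1,\dots,z_N)=\{jz_i:\ 1\le i\le N,\ |j|\le N\}\cup\{\pm(h+z_1+\dots+z_N)\}.
\]
The idea of pairing multiples of generators with $h$ plus a long sum of generators is taken from the $T$-sequences that Gabriyelyan builds in direct sums of finite groups \cite[Proposition 4.1]{Ga}; compare also \cite{ZP1}. The difference is that we use only the first $N$ multiples of $z_i$, and not the whole cyclic subgroup. As a result we never have to find a direct sum inside $G$. The next lemma shows that $N$ multiples are enough.

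\begin{lemma} \label{lchar}
If $B=B(h;z_1,\dots,z_N)$, then $\|\chi(h)\|\le2\|\chi\|_B$ for every character $\chi$.
\end{lemma}

\begin{proof}
We may assume that $\delta=\|\chi\|_B<1/4$. Fix $i$ and let $t=\|\chi(z_i)\|\le\delta$. If $1\le j<N$ and $jt\le\delta$, then $(j+1)t<1/2$, and so $(j+1)t=\|\chi((j+1)z_i)\|\le\delta$. By induction, $t\le\delta/N$. Hence
\[
\|\chi(h)\|\le\|\chi(h+z_1+\dots+z_N)\|+\sum_{i=1}^N\|\chi(z_i)\|\le2\delta. \qedhere
\]
\end{proof}

It remains to choose the blocks independently, which is done in Section \ref{s3}. That section already settles the case of a countable subgroup of an unbounded group. Sections \ref{s4} and \ref{s5} deduce the general statements, for bounded and for unbounded $H$ respectively.

\section{Algebraic results} \label{s3}

Let $G$ be a group of infinite cardinality $\lambda$, and let $H$ be a subgroup of $G$. We call the pair $(G,H)$ \emph{ample} if one of the following holds:
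\begin{itemize}
\item[(a)] $|mG|=\lambda$ for every $m\ge1$;
\item[(b)] for some $e\ge2$, we have $eH=0$ and $\Z(e)^{(\lambda)}$ embeds in $G$.
\end{itemize}
In case (a) we put $e=0$, so that $eH=0$ in both cases. Groups satisfying (a) are known as $w$-divisible \cite{DG,DS2}. For countable $G$, condition (a) just says that $G$ is unbounded.

\begin{lemma} \label{lblock}
Let $(G,H)$ be ample, $h\in H$ and $n\in\N$. Let $F\subseteq G$ with $|F|<\lambda$, and let $\chi_1,\dots,\chi_n$ be characters of $G$ vanishing on $H$. Then there is a block $B=B(h;z_1,\dots,z_N)$ such that
\[
(n)B\cap F\subseteq\{0\}\qquad\text{and}\qquad \|\chi_k\|_B\le1/n\quad (1\le k\le n).
\]
\end{lemma}

\begin{proof}
We may assume that $0\in F$. Put $N=n+1$ and $L=nN$. There is a set $T\subseteq G$ of cardinality $\lambda$ such that $eT=\{0\}$ and the map $t\mapsto ct$ is injective on $T$ for each integer $c\notin e\Z$ with $|c|\le L$. Indeed, in case (a) pick one solution $t$ of $L!\,t=g$ for each $g\in L!\,G$, and in case (b) take the standard generators of $\Z(e)^{(\lambda)}$.

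Cut $\T$ into $L$ arcs of length $1/L$. By the pigeonhole principle we may shrink $T$, keeping its cardinality, so that each $\chi_k$ maps $T$ into a single arc. Now replace $T$ by $T-t_0$ for some $t_0\in T$. This preserves the properties above and ensures that $\|\chi_k(t)\|\le1/L$ for all $t\in T$ and $k\le n$.

Choose $z_1,\dots,z_N\in T$ successively so that, for all $c\notin e\Z$ with $|c|\le L$,
\begin{equation} \label{eavoid}
cz_i\notin F_i:=F+\Big\{a_0h+\sum_{1\le j<i}a_jz_j:\ a_0,\dots,a_{i-1}\in\Z\cap[-L,L]\Big\}.
\end{equation}
This is possible, since each of the finitely many $c$ excludes at most $|F_i|<\lambda$ elements of $T$. Taking $c=1$ we see that $z_1\ne0$. So $B=B(h;z_1,\dots,z_N)$ is a block, and $\|\chi_k\|_B\le N/L=1/n$ because $\chi_k(h)=0$.

Let $x\in(n)B\cap F$, and write $x$ as a sum of $n$ elements of $B$. Let $c_0$ be the number of summands $\pm(h+z_1+\dots+z_N)$, counted with signs. Collecting terms, we get
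\[
x=c_0h+c_1z_1+\dots+c_Nz_N,\qquad |c_0|,\dots,|c_N|\le L.
\]
Each of the other summands is a multiple of a single $z_i$, and there are fewer than $N$ of them. Hence $c_0$ equals one of $c_1,\dots,c_N$.

Suppose that $c_i\notin e\Z$ for some $i\ge1$, and take the largest such $i$. Then $c_jz_j=0$ for $j>i$, so $c_iz_i\in F_i$, contrary to (\ref{eavoid}). Therefore $c_1,\dots,c_N$ lie in $e\Z$, and so does $c_0$. Since $eH=0$ and $eT=\{0\}$, we get $x=0$.
\end{proof}

\begin{theorem} \label{tample}
If $(G,H)$ is ample and $G/H$ is at most countable, then $H\in\NRC(G)$.
\end{theorem}

\begin{proof}
Since $G/H$ is at most countable, there are characters $\chi_1,\chi_2,\dots$ of $G$ with $\bigcap_k\ker\chi_k=H$. Well-order $I=H\times\N$ so that every element has fewer than $\lambda$ predecessors. We define blocks $B_\alpha$ and sets $A_\alpha=(n)B_\alpha$ by recursion on $\alpha=(h,n)$.

Let $F_\alpha$ be the set of all finite sums $\sum a_\beta$ with distinct indices $\beta<\alpha$ and $a_\beta\in A_\beta$. If $\alpha$ has finitely many predecessors, then $F_\alpha$ is finite. Otherwise $|F_\alpha|$ is at most the number of predecessors. In both cases $|F_\alpha|<\lambda$. Let $B_\alpha$ be the block given by Lemma \ref{lblock} for $h$, $n$, $F_\alpha$ and $\chi_1,\dots,\chi_n$.

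The sets $A_\alpha$ are independent, since the last nonzero term of a vanishing sum would lie in $A_\alpha\cap(-F_\alpha)=A_\alpha\cap F_\alpha\subseteq\{0\}$. Give $G$ the topology of Proposition \ref{ptop}. If $\chi$ is a continuous character and $h\in H$, then Lemma \ref{lchar} gives $\|\chi(h)\|\le2\|\chi\|_{B_{h,n}}\to0$. Thus $H\subseteq\mathbf{n}(G)$. On the other hand, $\|\chi_k\|_{B_{h,n}}\le1/n$ for $n\ge k$, so every $\chi_k$ is continuous. Thus $\mathbf{n}(G)\subseteq H$.
\end{proof}

\begin{rem}
The first assertion of Theorem A is now proved. If $H$ is a countable subgroup of an unbounded group $G$, take a countable unbounded subgroup $Y\supseteq H$, and apply Theorem \ref{tample} to $(Y,H)$ and then (R1). Here $\lambda=\omega$, so the recursion is an ordinary induction, and no structure theory has been used.
\end{rem}

For uncountable $H$ we need to split off a bounded summand. Decompositions of this type also appear in \cite[Section 3]{Ga} and \cite{DS2}.

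\begin{lemma} \label{lsplit}
Let $\lambda$ be an infinite cardinal, and let $C$ and $E$ be subgroups of a group, with $|C|\le\lambda$ and $E$ bounded. Then there are subgroups $D$ and $X$ such that
\[
E=D\oplus X,\qquad C+E=(C+D)\oplus X,\qquad |D|\le\lambda,
\]
and either $X=0$ or $X\in\NRC(X)$.
\end{lemma}

\begin{proof}
Write $E$ as a direct sum of nonzero cyclic groups; only finitely many orders occur. Select at most $\lambda$ summands whose sum contains $C\cap E$. Among the remaining summands, select also the finitely many whose order occurs there only finitely often. Let $D$ be the sum of the selected summands and $X$ the sum of the others.

If $c+d\in X$ with $c\in C$ and $d\in D$, then $c\in C\cap E\subseteq D$, so $c+d\in D\cap X=0$. Hence $C+E=(C+D)\oplus X$. If $X\ne0$, it is a finite direct sum of groups $Z=\Z(e)^{(\kappa)}$ with $e\ge2$ and $\kappa$ infinite. Each pair $(Z,Z)$ satisfies (b), so $X\in\NRC(X)$ by Theorem \ref{tample} and (R2).
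\end{proof}

\section{The case of a bounded subgroup} \label{s4}

\begin{proof}[Proof of Theorem \ref{tb}, and of Theorem \ref{tu} for bounded $H$]
{\it Existence.} Let $H$ be bounded, and assume either that $G$ is unbounded, or that $G$ is infinite, bounded and satisfies (iii). In the first case let $C$ be a countable unbounded subgroup of $G$. In the second, let $C\cong\Z(e)^{(\omega)}$ be a subgroup of $G$ with $e\ge2$ and $eH=0$. Here we take $e=\exp H$ if $H\ne0$; if $H=0$, a suitable $e$ exists by the Pr\"ufer--Baer theorem.

Lemma \ref{lsplit} with $E=H$ and $\lambda=\omega$ gives
\[
H=D\oplus X,\qquad C+H=(C+D)\oplus X.
\]
The group $C+D$ is countable, and the pair $(C+D,D)$ satisfies (a) in the first case and (b) in the second. By Theorem \ref{tample}, $D\in\NRC(C+D)$. Hence $H\in\NRC(C+H)$, using (R2) if $X\neq0$, and so $H\in\NRC(G)$ by (R1). This proves Theorem \ref{tu} for bounded $H$, and (iii)$\Rightarrow$(i) in Theorem \ref{tb}. The implication (i)$\Rightarrow$(ii) is trivial.

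{\it Necessity.} The proof of (ii)$\Rightarrow$(iii) is Remus's argument, as adapted in \cite{Ga}. Let $G$ be a bounded Hausdorff topological group with $\mathbf{n}(G)=H$. Let $p^b>1$ be the largest power of a prime $p$ dividing $\exp H$. Write $\exp G=p^ar$ with $r$ prime to $p$, and put $m=p^{b-1}r$. Then $mH\ne0$ and $mG=p^{b-1}G_p$, where $G_p$ is the $p$-component of $G$.

If $mG$ were finite, then $g\mapsto mg$ would be a continuous homomorphism onto a discrete group, and would therefore vanish on $\mathbf{n}(G)=H$. So $p^{b-1}G_p$ is infinite. Consequently a decomposition of $G_p$ into cyclic groups has infinitely many summands of order at least $p^b$, and $\Z(p^b)^{(\omega)}$ embeds in $G_p$. Summing over the primes dividing $\exp H$, we obtain (iii).
\end{proof}

\section{The case of an unbounded subgroup} \label{s5}

\begin{proof}[Proof of Theorem \ref{tu} for unbounded $H$]
By (R1), it suffices to show that $H\in\NRC(H)$. Choose $m\ge1$ for which $\lambda=|mH|$ is least. Since $H$ is unbounded, $\lambda$ is infinite. Take a subgroup $C$ of $H$ with $|C|=\lambda$ and $mC=mH$. Then $H=C+E$, where $E=\{x\in H: mx=0\}$.

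Lemma \ref{lsplit} gives $H=K\oplus X$, where $K=C+D$ has cardinality $\lambda$. For every $k\ge1$ we have $kK\supseteq kmC=kmH$, so $|kK|=\lambda$ by the choice of $m$. Thus $(K,K)$ satisfies (a), and $K\in\NRC(K)$ by Theorem \ref{tample}. If $X=0$ we are done, and otherwise we apply (R2).
\end{proof}

\begin{rem}
{\it In Theorems \ref{tb} and \ref{tu}, one may ask for a metrizable topology instead of a complete one.} In the proof of Theorem \ref{tample}, keep only the neighborhoods $U_{Mw_0}$, $M\in\N$. They define a coarser, first countable group topology, which is Hausdorff by (\ref{elift}) and hence metrizable. Being coarser, it is non-discrete and its radical contains $H$. If $M\ge k$ and $p_{Mw_0}(x)\le1$, then $x_{h,n}=0$ for $n<k$, and so
\[
\|\chi_k(\sigma(x))\|\le\sum_{(h,n)\in I}\frac1n\,|x_{h,n}|_{B_{h,n}}\le\frac1{3M}.
\]
Thus every $\chi_k$ remains continuous, and the radical is $H$. Finally, the constructions in (R1) and (R2) preserve metrizability.
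\end{rem}

\end{document}
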